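\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Flag varieties and $G$-varieties]{Flag varieties and the
resolution theorem for $G$-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

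\begin{abstract}
Reichstein and Youssin proved that blowups with smooth invariant centers
reduce every stabilizer of a generically free $G$-variety to a semidirect
product of a unipotent and a diagonalizable group. We give a short proof.
An averaging formula produces an equivariant rational map to a flag
variety, and once this map is regular, every stabilizer is a group of
triangular matrices. The same map yields their lower bounds on essential
dimension without resolution of singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be an algebraic group over an algebraically closed field $k$ of
characteristic zero. Suppose $G$ acts on a variety $X$ with trivial
stabilizers on a dense open set. The stabilizers of the remaining points
may be arbitrary closed subgroups of $G$. The following theorem of
Reichstein and Youssin \cite[Theorem 1.1]{ry} says how far they can be
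reduced by blowing up.

\begin{thm}[Theorem~\ref{thm.flag} and Corollary~\ref{cor.stab}]
\label{thm.main}
Every generically free $G$-variety $X$ admits a tower of blowups
\begin{equation}\label{e.tower}
X_n\longrightarrow X_{n-1}\longrightarrow\dots\longrightarrow X_0=X,
\end{equation}
with smooth $G$-invariant centers, in which $X_n$ is smooth and each
stabilizer on $X_n$ has the form $U\rtimes A$, with $U$ unipotent and
$A$ diagonalizable.
\end{thm}

The proof in \cite{ry} begins by resolving the singularities of $X$. It
then turns the non-free locus into a normal crossing divisor, and blows
up further to separate each component of this divisor from its
translates. The stabilizers of the resulting ``standard form'' are found
by a local analysis, which uses Luna's slice theorem and Sumihiro's
theorem on torus actions. Bergh and Rydh \cite{br} extended this last
step to algebraic stacks, again starting from a normal crossing divisor.
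There are also direct algorithms, due to Batyrev \cite{ba} for finite
groups and to Bergh and Rydh \cite{br} for tame stacks with finite
inertia. These do not cover stabilizers of positive dimension.

The proof in this paper needs no local analysis of stabilizers. Embed
$G$ in $\GL_r$, and let $B\subset\GL_r$ be the group of upper triangular
matrices. Hilbert's Theorem 90 gives a $G$-equivariant rational map
\[
X\dashrightarrow\GL_r\longrightarrow\GL_r/B .
\]
The target is projective, so we can blow up $X$ until this map is
regular. Then every stabilizer fixes a complete flag in $k^r$, and the
theorem follows.

We prove the required form of Hilbert's Theorem 90 by an explicit
formula. The quoted results are canonical resolution, for varieties and
for ideals, and the Levi decomposition; see \S\ref{ss.quoted}. Canonical
resolution and the Levi decomposition are used in \cite{ry} too, and the
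former cannot be avoided, since for $G=\{1\}$ Theorem~\ref{thm.main} is
Hironaka's theorem. Normal crossings, standard forms, fixed loci, and the
theorems of Luna and Sumihiro are not needed.

The main application of Theorem~\ref{thm.main} in \cite{ry} is the
following bound, stated there for semisimple $G$ as Theorem 1.2. The
form below also contains \cite[Theorems 7.2, 7.7 and 7.8]{ry}. Essential
dimension is defined in \S\ref{ss.ed}.

\begin{thm}[Section~\ref{sect.ed}]\label{thm.ed}
Let $G$ be a linear algebraic group with reductive identity component,
and let $H\subset G$ be an abelian subgroup with finite centralizer.

(a) If $H$ fixes a smooth point of a primitive generically free
$G$-variety $X$, then $\ed(X)\ge\rank(H)$. When $H$ is a $p$-group, also
$\ed(X;p)\ge\rank(H)$.

(b) We have $\ed(G)\ge\rank(H)$. When $H$ is a $p$-group, also
$\ed(G;p)\ge\rank(H)$.
\end{thm}

Gille and Reichstein \cite{gr} proved a more general inequality than (b)
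for connected reductive groups. One of their two proofs avoids
resolution of singularities, but both use regular compactifications of
$G$ and a theorem reducing $G$-torsors to a finite subgroup. We deduce
Theorem~\ref{thm.ed} from the map to $\GL_r/B$, a trace computation and
Hensel's lemma.

Several ingredients are borrowed. Lemma~\ref{lem.90} is well known, and
its proof adapts the classical Poincar\'e series argument
\cite[X, \S1]{se}. Making an equivariant map regular by principalizing an
ideal is Hironaka's method, treated equivariantly in \cite{ry2}. Our use
of flags is an instance of the splitting principle. The closest argument
known to us is that of Ofek, Reichstein and Scavia \cite[\S3]{ors}. In
strengthening a result of \cite{ry3}, they map a split torsor to the flag
variety of $G$ and apply the valuative criterion, to show that a finite
abelian subgroup lies in a torus. In Section~\ref{sect.ed}, the use of
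iterated Laurent series follows \cite{gr}, and the count of orbits modulo
$p$ follows the appendix to \cite{ry} by Koll\'ar and Szab\'o.
Lemma~\ref{lem.val} is classical ramification theory; compare \cite{me}.
What appears to be new is the deduction of both theorems from a map to
the flag variety of an ambient $\GL_r$.

\section{Notation and terminology}

\subsection{Varieties and groups}
The field $k$ is algebraically closed of characteristic zero. Varieties
are reduced, separated and of finite type over $k$. They need not be
irreducible or quasiprojective. Points are closed unless we say
otherwise.

The group $G$ need not be connected. It is linear, except in
Remark~\ref{rem.nonlinear}, where Theorem~\ref{thm.main} is proved without
that assumption. We fix an embedding $G\subset\GL_r$ and let $G$ act by
left multiplication on $\GL_r$, on $\GL_r/B$ and on the space $\Mat_r$ of
$r\times r$ matrices. The rank of a finite abelian group is the least
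number of elements that generate it.

\subsection{$G$-varieties}
A $G$-variety is \emph{generically free} if the stabilizers are trivial
on a dense open set. It is \emph{primitive} if $G$ permutes its
irreducible components transitively. In a primitive $G$-variety every
non-empty invariant open set is dense. A smooth $G$-variety is a disjoint
union of primitive ones.

\subsection{Essential dimension}\label{ss.ed}
A \emph{compression} is a dominant equivariant rational map between
generically free $G$-varieties. Let $X$ be primitive and generically
free. Then $\ed(X)$ is the minimum of $\dim Y-\dim G$ over all
compressions $X\dashrightarrow Y$. For a prime $p$, $\ed(X;p)$ is the
minimum of $\ed(X')$ over all dominant equivariant rational maps
$X'\dashrightarrow X$ of finite degree prime to $p$, with $X'$ primitive.
The maxima of these numbers over all $X$ are $\ed(G)$ and $\ed(G;p)$.

\subsection{Quoted results}\label{ss.quoted}
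A \emph{tower} over a $G$-variety $X$ is a sequence \eqref{e.tower} of
blowups whose centers are smooth, nowhere dense and $G$-invariant. The
action lifts to every $X_i$, and if $X$ is smooth then so is every $X_i$.
We use the following facts.

\begin{itemize}
\item[(R1)] Every $G$-variety has a tower with $X_n$ smooth.

\item[(R2)] Let $X$ be a smooth $G$-variety and $\cI\subset\cO_X$ an
invariant coherent ideal with nowhere dense zero set. Then there is a
tower over $X$ such that $\cI\cdot\cO_{X_n}$ is invertible.

\item[(L)] Every linear algebraic group over $k$, connected or not, is
the semidirect product of its unipotent radical and a closed subgroup
\cite{mo}.
\end{itemize}

For (R1) see \cite[Theorem 1.1]{bm}. For (R2) apply
\cite[Theorem 1.3]{bm} to the marked ideal $(X,X,\emptyset,\cI,1)$. These
two theorems do not mention a group. The centers are invariant because
the constructions are functorial, and so commute with the automorphisms
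given by the elements of $G$.

\section{Equivariant maps to the flag variety}\label{sect.flag}

\begin{thm}\label{thm.flag}
Every generically free $G$-variety $X$ has a tower such that $X_n$ is
smooth and admits a $G$-equivariant morphism $X_n\to\GL_r/B$.
\end{thm}

We first construct a rational map.

\begin{lem}[Hilbert's Theorem 90]\label{lem.90}
Every generically free $G$-variety $X$ admits a $G$-equivariant rational
map $\varphi\colon X\dashrightarrow\GL_r$.
\end{lem}

\begin{proof}
We may assume that $X$ is smooth and primitive. Choose a point $x$ with
trivial stabilizer, and a smooth locally closed subvariety $S\ni x$ with
$T_xX=T_x(Gx)\oplus T_xS$. The map
\[
a\colon G\times S\longrightarrow X,\qquad (g,s)\longmapsto gs,
\]
is \'etale at $(1,x)$, and its \'etale locus is stable under left
translation by $G$. So we may shrink $S$ until it is affine and $a$ is
\'etale. The image of $a$ is then open and invariant, hence dense. Let
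$\Omega$ be the largest open subset of the image over which $a$ is
finite. It is invariant, and it is dense because $a$ has finite fibers.

Choose $z_0\in\Omega$ with trivial stabilizer, and let
$(g_1,s_1),\dots,(g_l,s_l)$ be the points of $a^{-1}(z_0)$. The points
$s_i=g_i^{-1}z_0$ are distinct, so some regular function $c$ on $S$
equals $1$ at $s_1$ and $0$ at $s_2,\dots,s_l$. Define
\begin{equation}\label{e.sum}
\varphi(z)=\sum_{(g,s)\in a^{-1}(z)}c(s)\,g\ \in\ \Mat_r
\qquad(z\in\Omega).
\end{equation}
The entries of $\varphi$ are traces of regular functions under a finite
\'etale map, so they are regular. For $h\in G$, the bijection
$(g,s)\mapsto(hg,s)$ from $a^{-1}(z)$ to $a^{-1}(hz)$ gives
$\varphi(hz)=h\varphi(z)$. Finally $\varphi(z_0)=g_1$ is invertible. Thus
the invariant open set $\{\det\varphi\ne0\}$ is non-empty, hence dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.flag}]
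By (R1) we may assume that $X$ is smooth. The Pl\"ucker and Segre
embeddings realize $\GL_r/B$ as a closed orbit in $\bbP(W)$, for a
representation $W$ of $\GL_r$. Lemma~\ref{lem.90} gives an equivariant
rational map
\[
f\colon X\dashrightarrow\GL_r/B\subset\bbP(W),\qquad f(z)=\varphi(z)B .
\]
The local rings of $X$ are factorial, so locally $f=(f_0:\dots:f_N)$,
where the $f_i$ are regular and have no common factor. They are unique up
to a common unit, and so generate a well-defined coherent ideal $\cI$,
with nowhere dense zero set. A linear change of coordinates on $W$ does
not alter $\cI$. Since $f\circ g=g\circ f$ for all $g\in G$, it follows
that $\cI$ is invariant.

Apply (R2) to $\cI$. Near any point of $X_n$, the pullback of one of the
$f_i$ divides the pullbacks of all the others. Hence $f$ extends to a
morphism $X_n\to\bbP(W)$. This morphism is equivariant and takes values
in $\GL_r/B$, because both properties hold on a dense open set.
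\end{proof}

\begin{cor}\label{cor.stab}
For every $x\in X_n$ we have $\Stab(x)=U\rtimes A$, with $U$ unipotent and
$A$ diagonalizable.
\end{cor}

\begin{proof}
The group $\Gamma=\Stab(x)$ fixes the image of $x$ in $\GL_r/B$, so it is
upper triangular in some basis of $k^r$. Taking diagonal entries is a
homomorphism from $\Gamma$ to a torus. Its kernel $U$ is unipotent and
$\Gamma/U$ is diagonalizable. Hence $U$ is the unipotent radical of
$\Gamma$, and (L) gives $\Gamma=U\rtimes A$ with $A\simeq\Gamma/U$.
\end{proof}

This proves Theorem~\ref{thm.main}.

\begin{remark}
The closure of the graph of $f$ is already a birational model, proper
over $X$, with stabilizers of the required form. Resolution is needed
only to make the model smooth and to reach it by blowups with smooth
centers.
\end{remark}

\begin{remark}
The same tower can be made to end in standard form, in the sense of
\cite[Definition 3.1]{ry}. Let $D\subset X$ be a nowhere dense invariant
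closed set outside which the action is free, and multiply $\cI$ by the
ideal of $D$. In \cite[Theorem 1.3]{bm} the pullback of this product is
invertible, and hence so is that of $\cI$. Its zero set lies in a normal
crossing divisor $\sum E_i$ with every $E_i$ smooth and invariant. Each
component of $E_i$ is therefore equal to, or disjoint from, each of its
translates. We neither use nor reprove the bound on $\rank(A)$ in terms
of such a divisor given in \cite[Theorem 4.1]{ry}.
\end{remark}

\begin{remark}\label{rem.nonlinear}
If $G$ is not linear, the tangent bundle replaces $k^r$. We may assume
that $X$ is smooth and primitive. In the proof of Lemma~\ref{lem.90},
shrink $S$ so that $TX|_S$ has a frame $e_1,\dots,e_m$, and replace
\eqref{e.sum} by
\[
v_j(z)=\sum_{(g,s)\in a^{-1}(z)}c(s)\,g_*e_j(s).
\]
These invariant vector fields are independent at $z_0$, hence on a dense
open set. They define an equivariant rational section of the bundle of
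complete flags in $TX$. This bundle embeds in the projectivization of the
equivariant vector bundle $\bigotimes_j\Lambda^jTX$. Working in local
trivializations, we obtain an invariant ideal $\cI$ as before, and (R2)
makes the section regular on $X_n$.

Now let $\Gamma$ be the stabilizer of a point of $X_n$ lying over
$x\in X$. It fixes $x$ and a complete flag in $T_xX$. So it is triangular
on each $\fm_x^i/\fm_x^{i+1}=\operatorname{Sym}^iT_x^*X$, and hence on
each $\cO_{X,x}/\fm_x^N$. The kernels of the latter representations form
a descending chain of closed subgroups. Their intersection acts trivially
on the component through $x$, so it is trivial. Thus one of these
representations is faithful, and the proof of Corollary~\ref{cor.stab}
applies.
\end{remark}

\section{Lower bounds on essential dimension}\label{sect.ed}

In this section $G$ and $H$ are as in Theorem~\ref{thm.ed}. The group $H$
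is finite, since it lies in its own centralizer. From
Section~\ref{sect.flag} we use only Lemma~\ref{lem.90}.

\subsection*{Two lemmas}
The first lemma takes the place of Serre's \cite[Lemma 7.6]{ry}, which
rests on the Borel--Tits construction. The trace argument is familiar
from the proof of the Jacobson--Morozov theorem.

\begin{lem}\label{lem.finite}
A closed subgroup $\Gamma\subset G$ that contains $H$ and fixes a point of
$\GL_r/B$ is finite.
\end{lem}

\begin{proof}
Recall that the form $\tr(ef)$ is non-degenerate on
$\fg=\Lie G\subset\Mat_r$. Indeed, its kernel is a solvable ideal by
Cartan's criterion, so it lies in the center of $\fg$. The center is the
Lie algebra of a torus, and the form is positive definite on the
cocharacter lattice of that torus.

Decompose $\fg=\bigoplus\fg_\chi$ according to the characters of $H$. The
form pairs $\fg_\chi$ perfectly with $\fg_{\chi^{-1}}$, and
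$\fg_1=\Lie C_G(H)=0$.

We may assume that $\Gamma\subset B$. If $\Gamma$ is infinite, then
$\Lie\Gamma$ contains a non-zero $e\in\fg_\chi$ for some $\chi\ne1$.
Conjugation by $h\in H\subset B$ preserves the diagonal entries of the
triangular matrix $e$, and also multiplies them by $\chi(h)$. So they
vanish, and $e$ is nilpotent. For every $f\in\fg_{\chi^{-1}}$ we have
$[e,f]\in\fg_1=0$. Hence $ef$ is nilpotent and $\tr(ef)=0$. This forces
$e=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem.val}
Suppose $H$ acts faithfully by $k$-automorphisms on a field $E\supset k$.
Let $v$ be an $H$-invariant valuation of $E$, trivial on $k$, with
residue field $k$ and finitely generated value group. Then
$\trdeg_kE\ge\rank(H)$.
\end{lem}

\begin{proof}
Write $v(E^\times)\simeq\bbZ^\rho$. Elements with linearly independent
values are algebraically independent, so $\rho\le\trdeg_kE$.

For $u\in E^\times$ let $\chi_u(h)\in k^\times$ be the residue of
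$h(u)/u$. Since $H$ acts trivially on the residue field, $\chi_u$ is a
character of $H$, and $\chi_u=1$ when $v(u)=0$. So $u\mapsto\chi_u$
induces a homomorphism $\bbZ^\rho\to\operatorname{Hom}(H,k^\times)$. By
the normal basis theorem every character of $H$ has an eigenvector in
$E$. The homomorphism is therefore onto, and $\rank(H)\le\rho$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm.ed}}
Part (b) follows from part (a), applied to the origin in $X=\Mat_r$.

For part (a), let $x\in X$ be the given fixed point. Let
$X'\dashrightarrow X$ be a dominant equivariant map of degree $d$, with
$X'$ primitive, where either $d=1$, or $H$ is a $p$-group and $p\nmid d$.
Let $X'\dashrightarrow Y$ be a compression. We must show that
$\dim Y-\dim G\ge\rank(H)$.

Consider the smooth projective $G$-variety
\[
P=\bbP(\Mat_r\oplus k)\times\GL_r/B
\]
and its invariant open subset $P^\circ=\GL_r\times\GL_r/B$.
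Lemma~\ref{lem.90} gives an equivariant map
$(\varphi,\varphi B)\colon Y\dashrightarrow P^\circ$. Let $Z$ be the
closure of its image in $P^\circ$. Then $Z$ is $G$-invariant,
$\dim Z\le\dim Y$, and we have an equivariant map $X'\dashrightarrow Z$.

\smallskip
\emph{Step 1: an $H$-equivariant point of $Z$ over a henselian field.}
Choose local parameters $t_1,\dots,t_m$ at $x$ that are eigenvectors for
$H$. Power series expansion embeds the function field $K$ of the
component through $x$ in
\[
F=k((t_1))\cdots((t_m)).
\]
The embedding is equivariant if $H$ acts on $F$ by rescaling the
variables. The lexicographic valuation $F^\times\to\bbZ^m$ is
$H$-invariant, has residue field $k$, and is henselian; see
\cite[\S5]{gr}.

Let $K'$ be the product of the function fields of the components of $X'$
lying over the component through $x$. Then $K'\otimes_KF$ is a product of
fields, permuted by $H$, whose degrees over $F$ add up to $d$. One of
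these fields, say $L$, is $H$-stable. This is clear if $d=1$. In the
other case, each orbit with more than one element contributes a multiple
of $p$ to $d$.

The valuation of $F$ extends uniquely to a valuation $v$ of $L$, which is
therefore $H$-invariant. Since $L/F$ is finite, the value group of $v$ is
finitely generated, and its valuation ring $R$ is henselian with residue
field $k$. The natural map from $\Spec L$ to a generic point of $X'$,
followed by $X'\dashrightarrow Z$, is an $H$-equivariant morphism
$\eta\colon\Spec L\to Z$.

\smallskip
\emph{Step 2: moving $\eta$ into a transversal.}
Since $P$ is projective, $\eta$ extends uniquely to $\Spec R\to P$, and
the extension is $H$-equivariant. So the closed point goes to a point
$y\in P$ fixed by $H$. By Lemma~\ref{lem.finite}, $\Stab(y)$ is finite.

Choose an $H$-stable complement $N$ to $T_y(Gy)$ in $T_yP$. Choose
$H$-eigenvectors in $\fm_y$ whose differentials form a basis of the
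annihilator of $N$. Near $y$ they cut out a smooth $H$-stable locally
closed subvariety $S$ with $T_yS=N$. As $\Stab(y)$ is finite, the action
map $a\colon G\times S\to P$ is \'etale at $(1,y)$. It is $H$-equivariant
for the action
\[
h\cdot(g,s)=(hgh^{-1},hs),
\]
which fixes $(1,y)$. Its \'etale locus has the form $G\times S'$ with
$S'\subset S$ open and $H$-stable, so we may assume that $a$ is \'etale.
Then $G\times(S\cap Z)\to Z$ has finite fibers, whence
\begin{equation}\label{e.dim}
\dim(S\cap Z)\le\dim Y-\dim G .
\end{equation}

Hensel's lemma \cite[18.5.11]{ega} says that an $R$-point lifts uniquely
through an \'etale map once its reduction to $k$ has been lifted. So there
is a unique $(\gamma,\sigma)\colon\Spec R\to G\times S$ that sends the
closed point to $(1,y)$ and satisfies $\gamma\cdot\sigma=\eta$. By
uniqueness it is $H$-equivariant. Since $Z$ is $G$-invariant,
$\sigma=\gamma^{-1}\cdot\eta$ restricts to an $H$-equivariant morphism
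$\Spec L\to S\cap Z$.

\smallskip
\emph{Step 3: conclusion.}
Let $M\in\GL_r(L)$ be the first component of this $L$-point of $P^\circ$,
and let $E\subset L$ be the field generated over $k$ by the entries of
$M$. Equivariance means that applying $h\in H$ to the entries of $M$
gives the matrix product $hM$. So $E$ is $H$-stable, and $H$ acts
faithfully on $E$ because $M$ is invertible. Lemma~\ref{lem.val}, applied
to $v|_E$, and \eqref{e.dim} now give
\[
\rank(H)\le\trdeg_kE\le\dim(S\cap Z)\le\dim Y-\dim G .
\]
This proves Theorem~\ref{thm.ed}. \qed

\end{document}
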